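\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,nicefrac}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\e}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Refresh}{\textsc{Refresh}}

\title{The Cost of Deterministic Consistency:\\
A Tight Bound of $1/2$ for Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online monotone submodular maximization under a cardinality constraint when only a constant number of elements may change per arrival. The best approximation ratios of randomized algorithms are known, but for deterministic algorithms the answer was only known to lie between $0.3818$ and $\nicefrac12$. We close this gap. For every $\e>0$ we give a deterministic poly-time $(\nicefrac12-\e)$-approximation whose worst-case recourse, $(1/\e)^{O(\log(1/\e))}$, is independent of the cardinality constraint and of the length of the stream. We also show that the loss $\e$ cannot be removed: a deterministic algorithm with recourse $C$ has ratio at most $\nicefrac12-\Omega(C^{-5})$, even for coverage functions. Thus the deterministic threshold is $\nicefrac12$, with or without limits on computation, and it is the same for coverage functions and for general submodular functions.
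\end{abstract}

\section{Introduction}

Many online systems may revise earlier decisions, but only a few at a time. D\"utting, Fusco, Lattanzi, Norouzi-Fard, and Zadimoghaddam~\cite{D24} introduced a model of this restriction for submodular maximization. Elements $x_1,x_2,\dots$ arrive one at a time, and their value is given by a monotone submodular function $f$. After the $t$-th arrival the algorithm holds a set $\ALG_t$ of at most $k$ arrived elements. It is judged on two counts.
\begin{itemize}
\item \textbf{Approximation:} it is an \emph{$\alpha$-approximation} if $f(\ALG_t)\ge\alpha f(\OPT_t)$ for every $t$, where $\OPT_t$ is a best set of at most $k$ arrived elements. For randomized algorithms, the left side is an expectation and the input is fixed in advance.
\item \textbf{Consistency:} it is \emph{$C$-consistent}, or has \emph{recourse} $C$, if $|\ALG_t\setminus\ALG_{t-1}|\le C$ for every $t$. It is \emph{consistent} if this holds for some $C$ independent of $k$ and of the input.
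\end{itemize}

D\"utting, Fusco, Lattanzi, Norouzi-Fard, Svensson, and Zadimoghaddam~\cite{D25} determined the cost of consistency for randomized algorithms: the best ratio is $\nicefrac23$ in general and $\nicefrac34$ for coverage functions. Fu, Zhang, and Tao~\cite{FZT26} then showed that with polynomially many queries the best ratio is $2-\sqrt2$.

For deterministic algorithms, the best bounds have remained those of~\cite{D24}: a $(0.3818-\e)$-approximation and an impossibility of $\nicefrac12$. No better algorithm was known even for coverage functions with unlimited computation. Whether coverage functions are easier in this setting is posed as an open problem in~\cite{D25}, and the threshold itself is listed as open by Balkanski et al.~\cite{B26}. We answer both questions.

\subsection{Our Contribution}

\paragraph{Tight Deterministic Bound.} Our main result matches the impossibility of~\cite{D24}.

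\medskip
\noindent\textbf{Theorem.} (Theorem~\ref{thm:main}) For every $\e>0$ there is a deterministic poly-time algorithm that is $(1/\e)^{O(\log(1/\e))}$-consistent and is a $(\nicefrac12-\e)$-approximation for all monotone submodular functions.
\medskip

The separation between deterministic and randomized algorithms found in~\cite{D25} is therefore exactly $\nicefrac12$ versus $\nicefrac23$. Randomized algorithms gain from unlimited computation, and they gain from coverage structure. For deterministic algorithms neither raises the threshold; see Table~\ref{tab:overview}. Since our algorithm is deterministic, its guarantee holds at all times simultaneously, also against an adversary who sees the current solution.

\paragraph{The Threshold Is Not Attained.} The known impossibility leaves room for a $(\nicefrac12-o(1))$-approximation whose recourse is an absolute constant. We rule this out.

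\medskip
\noindent\textbf{Theorem.} (Theorem~\ref{thm:hard}) For every $C$ and all large enough $k$, no deterministic $C$-consistent algorithm has ratio better than $\nicefrac12-\Omega(C^{-5})$, even for coverage functions.
\medskip

\begin{table}[t]
\centering
\begin{tabular}{@{}l|cc@{}}
\toprule
 & poly time & info-theoretic\\
\midrule
det., previously & $[0.3818,\nicefrac12]$ \cite{D24} & $[0.3818,\nicefrac12]$ \cite{D24}\\
det., this paper & $\mathbf{1/2}$ & $\mathbf{1/2}$\\
\midrule
rand., submodular & $2-\sqrt2$ \cite{FZT26} & $\nicefrac23$ \cite{D25}\\
rand., coverage & $1-\nicefrac1e$ \cite{FZT26} & $\nicefrac34$ \cite{D25}\\
\bottomrule
\end{tabular}
\caption{Supremum of the ratios of consistent algorithms. The deterministic rows apply both to coverage functions and to general monotone submodular functions. Optimality of $1-\nicefrac1e$ assumes $\mathsf{NP}\not\subseteq\mathsf{BPP}$.}
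\label{tab:overview}
\end{table}

\noindent\textbf{Discussion.} We determine the optimal ratio, but not the optimal dependence of the recourse on $\e$. Our theorems place it between $\Omega(\e^{-1/5})$ and $(1/\e)^{O(\log(1/\e))}$, and we leave open whether it is polynomial. Our constants are not optimized, and they are far larger than those of~\cite{D24}.

\subsection{Further Related Work}

We reuse three ideas from~\cite{D24,D25}. The first is to cut the stream into blocks and reserve space for recent arrivals. The second is that a set whose outside marginals are at most its average value remains a $\nicefrac12$-approximation when new elements are added to it \cite[Appendix~A.1]{D25}. The third, used in our hardness proof, is to end the stream with an element that duplicates the algorithm's solution. In~\cite{D25} the solution may be poor while it moves from one checkpoint to the next, and these moves are hidden at random times. Our task is to make every intermediate set good.

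Balkanski et al.~\cite{B26} and Aggarwal~\cite{A26} construct deterministic transitions for algorithms that can see future arrivals. Their intermediate sets have high value for the known future, whereas ours must withstand every future. Ohsaka and Matsuoka~\cite{OM22} study paths of high value between two given solutions offline. Randomized consistent algorithms that also handle deletions appear in~\cite{D26}.

Our algorithm is a relative of the descending-thresholds greedy algorithm of Badanidiyuru and Vondr\'ak~\cite{BV14}. Keeping a greedy order or a hierarchy of levels under updates is familiar from dynamic algorithms, for example those of Gupta and Levin~\cite{GL20} and Lattanzi et al.~\cite{L20}. Those works bound amortized costs, so they need not control the sets that occur during a repair.

\section{Preliminaries}

Let $X$ be the ground set, $X_t=\{x_1,\dots,x_t\}$, and $\ALG_0=\emptyset$. The function $f:2^X\to\mathbb R_{\ge0}$ is monotone and submodular. At step $t$ the algorithm may query $f$ on subsets of $X_t$, at unit cost. It does not know the length of the stream. We write $f(A\mid B)=f(A\cup B)-f(B)$ and $a^+=\max\{a,0\}$. A \emph{coverage function} assigns to each element a set of items, and to $S$ the number of items that its elements cover.

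\paragraph{Submodular Functions.} We use three standard facts. First, $f(A\mid B)$ is non-increasing in $B$. Second, $f(A\mid B)\le\sum_{x\in A}f(x\mid B)$. Third, if $|O|\le k$ and $\kappa\le k$, then some $O'\subseteq O$ with $|O'|\le\kappa$ has $f(O'\mid B)\ge\frac\kappa k f(O\mid B)$.

We call a monotone submodular function $h$ a \emph{unit function} if $h(\emptyset)=0$ and $h(\{x\})\le1$ for all $x$. For such a function,
\begin{equation}\label{eq:unit}
0\le h(A\mid B)\le|A|\qquad\text{and}\qquad |h(A\mid B)-h(A\mid B')|\le|B\triangle B'|.
\end{equation}
The second bound follows from $h(A\mid B)-h(A\mid B\cup\{x\})=h(x\mid B)-h(x\mid A\cup B)\in[0,1]$. Two unit functions $h,h'$ are \emph{$\rho$-close} if $|h(A\mid B)-h'(A\mid B)|\le\rho|A|$ for all $A,B$.

\paragraph{Consistency.} Deletions can always be postponed, as is also noted in~\cite{B26}.

\begin{observation}\label{obs:pad}
For $C\ge1$, a $C$-consistent algorithm may be assumed to hold exactly $\min\{t,k\}$ elements at step $t$. Indeed, let $T_t=X_t$ for $t\le k$. For $t>k$, let $T_t$ be a set of size $k$ with $\ALG_t\subseteq T_t\subseteq\ALG_t\cup T_{t-1}$. Then $f(T_t)\ge f(\ALG_t)$ and $|T_t\setminus T_{t-1}|\le C$. In particular, counting deletions as well as insertions at most doubles the recourse.
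\end{observation}

\section{Techniques and Ideas}

This section is informal, and the proofs do not depend on it.

\subsection{Stable Sets}

The next arrival may duplicate the current solution $T$. The value of the algorithm then stays near $f(T)$, while the optimum rises to about $f(T)+\max_{|O|\le k}f(O\mid T)$. A deterministic $\nicefrac12$-approximation must therefore keep, up to small errors,
\[
f(O\mid T)\le f(T)\qquad\text{for every set $O$ of at most $k$ arrived elements.}
\]
We call such sets stable. Greedy solutions and local optima are stable, and adding new arrivals to a stable set keeps it stable. The difficulty is that the algorithm must eventually remove elements, and a removal raises the marginals of other elements.

\begin{example}[A Trap]\label{ex:trap}
Take a $k\times k$ grid of items of weight $1/k$. Each row is an element. Each column gives two elements, and each of these also covers a private item of weight $1$. The set of all rows is stable. A set of $(1-s)k$ rows and $sk$ different columns has value $(1+s^2)k$, and $k$ unused column elements add $(1+s-s^2)k$ to it. For $s=\nicefrac14$ these numbers are $\frac{17}{16}k$ and $\frac{19}{16}k$. So exchanging rows for the better columns leads through unstable sets.
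\end{example}

\subsection{Moving a Greedy Solution}

The rows form a trap because they hide elements that are better than themselves. A greedy order has no such defect. We therefore arrange the solution in levels. Each level takes elements whose marginal, given that level and the earlier ones, exceeds a threshold. A single level is easy to renew: we delete its old elements one at a time, and after each deletion we add whatever now exceeds the threshold.

Renewing one level disturbs the later ones. However, once a small greedy set has been put aside, every element has small marginal value, and a short batch of changes disturbs the later levels only slightly. So we renew all later levels, recursively, after every batch. With $m$ levels this takes $\mathrm{poly}(1/\e)^m\cdot k$ changes. We spread them over the next $\e k$ arrivals, which gives constant recourse.

\subsection{Few Levels Suffice}

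Equally spaced thresholds would make $m$ polynomial in $1/\e$. We use a binary search instead. Suppose that the levels built so far contain $W$ elements, that all remaining marginals are at most $\lambda$, and that the average value per element is at least $\lambda+\gamma$. The surplus $W\gamma$ pays for a level of up to $W/4$ elements with marginals as low as $\lambda-\gamma$. If that level fills up, $W$ grows by a constant factor. If it stays empty, $\lambda$ drops by $\gamma$ and the surplus doubles. Either event can happen only $O(\log(1/\e))$ times. We interpolate between the two outcomes, so that the thresholds vary continuously with the sizes of the levels.

\subsection{Hardness}

We place elements on a line and let distant elements overlap. A stable set must then be concentrated near one point, so it can travel only slowly. At the far end of the line the adversary presents slightly better elements, which the current solution hides. The algorithm cannot reach them in time and ends up in a trap like that of Example~\ref{ex:trap}. A last group of elements forces it to leave.

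\section{Reduction to Tracking a Stable Set}\label{sec:reduction}

We reduce the online problem to one in which the function changes slowly and only the total number of operations matters. Fix a cardinality bound $\kappa$.

\begin{definition}
A set $T$ is \emph{$\delta$-stable} for a unit function $h$ if $|T|\le\kappa$ and $h(O\mid T)\le h(T)+\delta\kappa$ for every set $O$ with $|O|\le\kappa$.
\end{definition}

\begin{theorem}\label{thm:track}
For every $\delta\in(0,\nicefrac12]$ there are integers $N,\kappa_0\le(1/\delta)^{O(1)}$ and $D\le(1/\delta)^{O(\log(1/\delta))}$, and a deterministic procedure with the following properties for all $\kappa\ge\kappa_0$.

The procedure starts with $T=\emptyset$ and the function $h=0$. Whenever $h$ is replaced by a unit function that is $1/N$-close to it, the procedure responds with at most $D\kappa$ operations, after which $h$ may be replaced again. Each operation inserts at most one element into $T$. After every replacement and after every operation, $T$ is $\delta$-stable for the current $h$.

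If all functions so far depend only on a known set $V$, then $T\subseteq V$ and an operation takes $O(|V|)$ value queries.
\end{theorem}

We prove this in Section~\ref{sec:track}. Here we derive the main result from it.

\begin{theorem}\label{thm:main}
For every $\e\in(0,\nicefrac18]$ there is a deterministic $C$-consistent $(\nicefrac12-3\e)$-approximation algorithm with $C\le(1/\e)^{O(\log(1/\e))}$. It makes $O((C+k)t)$ value queries at step $t$, and its running time is polynomial in $C$, $k$ and $t$.
\end{theorem}

Let $\delta=\e^2$, $p=\lfloor\e k\rfloor$ and $\kappa=k-4p\ge k/2$. If $k<\max\{2/\e,2\kappa_0\}$, we rerun the greedy algorithm at each step. This is a $(1-\nicefrac1e)$-approximation~\cite{NWF78} with recourse at most $k\le(1/\e)^{O(1)}$. From now on we may assume $p\ge\e k/2$ and $\kappa\ge\kappa_0$.

\paragraph{Checkpoints.} For $j\ge1$ let $V_j=X_{jp}$, let $K_j$ consist of the first $p$ greedy choices in $V_j$, and let $v_j=\max_{x\in V_j}f(x\mid K_j)$. Each greedy choice gained at least $v_j$, so $v_j\le f(K_j)/p$. Define
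\[
g_j(S)=f(S\cap V_j\mid K_j)/v_j,
\]
with $g_j=0$ if $v_j=0$. Also let $V_0=K_0=\emptyset$, $v_0=0$ and $g_0=0$. Every $g_j$ is a unit function, and $f(S\cap V_j\mid K_j)=v_jg_j(S)$ in all cases.

\paragraph{The Algorithm.} For $t\le p$ we hold $X_t$. For $j\ge1$, block $j$ consists of the steps $jp+1,\dots,(j+1)p$. We run one copy of the procedure of Theorem~\ref{thm:track} throughout the stream. At the start of block $j$ its function is $g_{j-1}$, and during the block we do the following work, in order.
\begin{enumerate}
\item Starting from $K=\emptyset$, insert the elements of $K_j$ into $K$, one per operation.
\item For $s=1,\dots,N$, replace $h$ by $(1-\frac sN)g_{j-1}+\frac sNg_j$, and carry out the response of the procedure.
\end{enumerate}
Consecutive functions are $1/N$-close by~\eqref{eq:unit}. The work consists of at most $p+ND\kappa\le C'p$ operations, where $C'=1+\lceil2ND/\e\rceil$. We perform $C'$ operations per step until the work is done. At the end of step $t$ in block $j$ we output
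\[
\ALG_t=T\cup K_{j-1}\cup K\cup(X_t\setminus V_{j-1}).
\]

\begin{lemma}\label{lem:consistent}
The algorithm is feasible and $(C'+1)$-consistent.
\end{lemma}
\begin{proof}
All functions used up to block $j$ depend only on $V_j$, so $\ALG_t\subseteq X_t$. Moreover, $|\ALG_t|\le\kappa+p+p+2p=k$. At the end of block $j$ we have $K=K_j$, so passing to the next block only removes elements. Hence a step inserts only $x_t$ and at most one element per operation.
\end{proof}

\begin{lemma}\label{lem:approx}
At every step, $f(\OPT_t)\le(2+10\e)f(\ALG_t)$.
\end{lemma}
\begin{proof}
Let $t$ be in block $j$ and let $A=\ALG_t$. Write the current function as $h=\sum_{i\in I}\theta_ig_i$, where $I\subseteq\{j-1,j\}$ and the $\theta_i$ are positive with sum $1$. For each $i\in I$, the set $A$ contains $T$, $K_i$ and $X_t\setminus V_i$. Therefore every $O\subseteq X_t$ satisfies
\[
f(O\mid A)=f(O\cap V_i\mid A)\le v_i\,g_i(O\mid T),\qquad v_i\,g_i(T)\le f(A),\qquad v_i\le f(A)/p.
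\]
If $v_i=0$ for some $i\in I$, then $f(\OPT_t\mid A)=0$ and we are done. Otherwise let $a=\sum_{i\in I}\theta_i/v_i$, so that $af(A)\ge p$. For $O\subseteq X_t$ with $|O|\le\kappa$, stability gives
\[
af(O\mid A)\le h(O\mid T)\le h(T)+\delta\kappa\le af(A)\Bigl(1+\frac{\delta\kappa}p\Bigr).
\]
Choose $O\subseteq\OPT_t$ with $|O|\le\kappa$ and $f(O\mid A)\ge\frac\kappa kf(\OPT_t\mid A)$. Then
\[
f(\OPT_t)\le f(A)+f(\OPT_t\mid A)\le\Bigl(1+\frac k\kappa+\frac{\delta k}p\Bigr)f(A).
\]
Finally, $k/\kappa\le1/(1-4\e)\le1+8\e$ and $\delta k/p\le2\e$.
\end{proof}

Since $1/(2+10\e)\ge\nicefrac12-3\e$, the two lemmas give the guarantees of Theorem~\ref{thm:main} with $C=C'+1$. Computing $K_j$ takes $O(kt)$ queries, each operation takes $O(t)$ queries, and the remaining work is arithmetic and list updates. This proves Theorem~\ref{thm:main}.

\section{Tracking a Stable Set}\label{sec:track}

In this section we prove Theorem~\ref{thm:track}. We use the parameters
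\[
m=\lceil1+6\log_2(5/\delta)\rceil,\qquad w=\frac{\delta\kappa}4,\qquad H=2^mw,\qquad N=2m2^m,\qquad q=\Bigl\lfloor\frac w{84m^24^m}\Bigr\rfloor,
\]
and $\kappa_0=\lceil336m^24^m/\delta\rceil$. For $\kappa\ge\kappa_0$ we have $q\ge1$, $mq+4\le w$, and $\kappa\le H$.

\subsection{The Thresholds}

The procedure keeps $m$ lists $B_1,\dots,B_m$, called \emph{levels}, which are initially empty. An element may occur in several levels. Let $b_i$ be the length of $B_i$, and let $S_i$ be the set of elements that occur in $B_1,\dots,B_i$, with $S_0=\emptyset$. The thresholds depend only on the lengths. Let $W_0=w$ and $\gamma_0=\lambda_0=1$, and for $i\ge1$ let
\begin{align*}
W_i&=W_{i-1}+b_i, & \gamma_i&=2^i(w/W_i)^6,\\
\ell_i&=\lambda_{i-1}-\gamma_{i-1}, & \lambda_i&=\lambda_{i-1}-\gamma_{i-1}\Bigl(1-\frac{4b_i}{W_{i-1}}\Bigr)^+.
\end{align*}
Thus $\ell_i\le\lambda_i\le\lambda_{i-1}\le1$. The threshold $\lambda_i$ of level $i$ is non-decreasing in $b_i$. It equals $\ell_i$ when the level is empty, and it equals $\lambda_{i-1}$ when $b_i\ge W_{i-1}/4$.

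The first lemma says that crediting $\ell_j$ to each entry of level $j$ leaves a surplus.

\begin{lemma}\label{lem:surplus}
If $b_j\le W_{j-1}/2$ for all $j$, then for $0\le i\le m$,
\[
2w+\sum_{j\le i}b_j\ell_j\ge W_i(\lambda_i+\gamma_i).
\]
\end{lemma}
\begin{proof}
For $i=0$ both sides equal $2w$. For $i\ge1$, let $W,\lambda,\gamma$ denote $W_{i-1},\lambda_{i-1},\gamma_{i-1}$, and let $y=b_i/W\in[0,\nicefrac12]$. By induction, the left side is at least
\[
W(\lambda+\gamma)+yW(\lambda-\gamma)=W_i\lambda+W\gamma(1-y)\ge W_i\lambda_i+W\gamma\bigl(1-y+(1-4y)^+\bigr).
\]
Since $W_i\gamma_i=W\gamma\cdot2(1+y)^{-5}$, it remains to check that $1-y+(1-4y)^+\ge2(1+y)^{-5}$. The left side is linear on $[0,\nicefrac14]$ and on $[\nicefrac14,\nicefrac12]$, and the right side is convex. At $y=0,\nicefrac14,\nicefrac12$ the left side equals $2,\nicefrac34,\nicefrac12$, and the right side is at most $2,\,0.66,\,0.27$.
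\end{proof}

\begin{lemma}\label{lem:lipschitz}
Changing one length by $1$ changes each $\lambda_i$ and each $\ell_i$ by at most $\Lambda:=10\cdot2^m/w$.
\end{lemma}
\begin{proof}
Treat the lengths as non-negative real variables. The number $\gamma_{j-1}$ lies in $[0,2^{j-1}]$ and is $(6\cdot2^{j-1}/w)$-Lipschitz in each variable. The factor $(1-4b_j/W_{j-1})^+$ lies in $[0,1]$ and is $(4/w)$-Lipschitz in each variable. Their product is therefore $(10\cdot2^{j-1}/w)$-Lipschitz. Each of $1-\lambda_i$ and $1-\ell_i$ is a sum over $j\le i$ of one such product or of $\gamma_{j-1}$.
\end{proof}

\subsection{The Procedure}

We say that level $i$ is \emph{blocked} if
\[
\text{(a)}\ \ h(x\mid S_i)\le\lambda_i^+\ \text{ for every element }x,\qquad\text{or}\qquad\text{(b)}\ \ b_i\ge W_{i-1}/4.
\]
The response to a replacement of $h$ is one call of $\Refresh(1)$. Ties are broken by a fixed rule. At all times, $T$ is the set of elements among the first $\kappa$ entries of the concatenation $B_1B_2\cdots B_m$, or among all entries if there are fewer.

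\begin{algorithm}[ht]
\caption{$\Refresh(i)$}
\begin{algorithmic}[1]
\STATE \textbf{if} $i>m$ \textbf{then return}
\STATE Mark all entries of $B_i$ as old
\REPEAT
  \FOR{$q$ iterations}
    \IF{level $i$ is not blocked}
      \STATE Append to $B_i$ an element $x$ with $h(x\mid S_i)>\lambda_i^+$ \hfill\COMMENT{the new entry is not old}
    \ELSIF{$B_i$ has an old entry}
      \STATE Delete an old entry from $B_i$
    \ENDIF
  \ENDFOR
  \STATE $\Refresh(i+1)$
\UNTIL{level $i$ is blocked and has no old entry}
\end{algorithmic}
\end{algorithm}

An \emph{operation} is one iteration of the for loop, and a \emph{batch} is one full run of that loop. An operation that appends or deletes an entry is a \emph{move}. It brings at most one entry into the first $\kappa$ positions, so it inserts at most one element into $T$.

A call of $\Refresh(i)$, including its recursive calls, is a \emph{sweep} of level $i$. The function $h$ and the levels before $i$ do not change during such a sweep. Initially $h=0$ and all levels are empty and blocked. We regard this state as a completed sweep of every level.

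\subsection{Analysis}

Fix any moment of the execution, which we call the present. A moment is \emph{recent for level $i$} if it lies between the start of the last completed sweep of level $i$ and the present. A completed sweep leaves no old entries. Hence every present entry of $B_i$ was appended either in the last completed sweep of level $i$ or in the ongoing one, if there is one.

\begin{lemma}\label{lem:recent}
Between a moment that is recent for level $i$ and the present, $h$ is replaced at most once, and the levels before $i$ undergo at most $mq$ moves.
\end{lemma}
\begin{proof}
A batch at a level $j<i$ is followed by the call $\Refresh(j+1)$. That call begins with a batch at level $j+1$, and so on until a sweep of level $i$ starts. The same descent, from level $1$, follows each replacement of $h$. So between two consecutive sweeps of level $i$ there is at most one replacement, and at most one batch at each level $j<i$. During a sweep of level $i$ there are none.
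\end{proof}

Below, unprimed symbols refer to the present and primed symbols to a recent moment. We first bound the sizes of the levels and the work.

\begin{lemma}\label{lem:size}
At all times $b_i\le W_{i-1}/2$ and $W_i\le H$ for every $i$. A call of $\Refresh(1)$ ends after at most $2^{O(m^2)}\kappa$ operations.
\end{lemma}
\begin{proof}
Suppose $B_i$ is non-empty. The last append to it was made at a recent moment, when the level was not blocked. By Lemma~\ref{lem:recent},
\[
b_i\le\frac{W'_{i-1}}4+1\le\frac{W_{i-1}+mq+4}4\le\frac{W_{i-1}}2 .
\]
Consequently $W_i\le(3/2)^iw\le H$.

A sweep of level $i$ deletes only the entries present at its start, of which there are at most $W_{i-1}/2$. It never deletes an entry that it has appended, so it appends at most $W_{i-1}/4+1\le W_{i-1}/2$ entries. It thus makes at most $H$ moves at level $i$. The recursive calls do not affect the exit condition, so every batch but the last consists of $q$ moves. The sweep therefore has at most
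\[
Q:=H/q+1\le168m^28^m+1
\]
batches at level $i$. It follows that $\Refresh(1)$ runs at most $Q^i$ batches at level $i$, and at most $q\sum_{i\le m}Q^i\le2Q^m\kappa$ operations in total.
\end{proof}

The next two lemmas show that every level is nearly up to date, even in the middle of a sweep. Let $u=mq+1$ and
\[
E=H/N+u(1+2\Lambda H).
\]
Since $\Lambda H=10\cdot4^m$ and $u\le2mq$, the choice of $N$ and $q$ gives
\begin{equation}\label{eq:E}
E\le\frac w{2m}+42m4^mq\le\frac wm .
\end{equation}

\begin{lemma}[Entries are valuable]\label{lem:value}
At all times, every initial segment $B$ of a level $B_i$ satisfies $h(B\mid S_{i-1})\ge\ell_i|B|-E$.
\end{lemma}
\begin{proof}
The segment consists of a part $B^-$ appended in the last completed sweep of level $i$, followed by a part $B^+$ appended in the ongoing sweep. Either part may be empty.

When an entry was appended, its marginal exceeded the value that $\ell_i$ had in that sweep. This marginal was taken with respect to a set containing the earlier levels and all entries that now precede it in $B$. Let primes refer to the last completed sweep. By submodularity,
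\[
h'(B^-\mid S'_{i-1})\ge\ell'_i|B^-|\qquad\text{and}\qquad h(B^+\mid S_{i-1}\cup B^-)\ge\ell_i|B^+| .
\]
By Lemma~\ref{lem:recent}, $h$ and $h'$ are $1/N$-close and $|S_{i-1}\triangle S'_{i-1}|\le u$. By Lemma~\ref{lem:lipschitz}, also $\ell'_i\ge\ell_i-\Lambda u$. Using~\eqref{eq:unit} and $|B^-|\le H$, we obtain
\[
h(B^-\mid S_{i-1})\ge\ell_i|B^-|-\Lambda uH-u-H/N\ge\ell_i|B^-|-E .
\]
Adding the bound for $B^+$ proves the lemma.
\end{proof}

\begin{lemma}[Little value remains outside]\label{lem:outside}
At all times, for $0\le i\le m$ and $|O|\le\kappa$, we have $h(O\mid S_i)\le\kappa\lambda_i^++iE$.
\end{lemma}
\begin{proof}
We use induction on $i$, keeping the present fixed. The case $i=0$ follows from~\eqref{eq:unit}.

For $i\ge1$, let primes refer to the latest moment, up to and including the present, at which level $i$ was blocked. A level is blocked at the end of each of its sweeps, so this moment is recent. Entries are deleted only from a blocked level, so level $i$ has had at most one deletion since then. Together with Lemma~\ref{lem:recent}, this gives $|S'_i\setminus S_i|\le u$. Appends to $B_i$ cannot decrease $\lambda_i$, so Lemma~\ref{lem:lipschitz} gives $\lambda_i\ge\lambda'_i-\Lambda u$. We distinguish the two reasons for being blocked.

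\emph{Case (a).} Here $h'(O\mid S'_i)\le\kappa(\lambda'_i)^+$. By submodularity, \eqref{eq:unit} and closeness,
\[
h(O\mid S_i)\le h(O\mid S_i\cap S'_i)\le h'(O\mid S'_i)+u+\kappa/N\le\kappa\lambda_i^++\kappa\Lambda u+u+\kappa/N .
\]
Since $\kappa\le H$, this is at most $\kappa\lambda_i^++E$.

\emph{Case (b).} Here $\lambda'_i=\lambda'_{i-1}\ge\lambda_{i-1}-\Lambda u$, and so $\lambda_{i-1}\le\lambda_i+2\Lambda u$. By induction,
\[
h(O\mid S_i)\le h(O\mid S_{i-1})\le\kappa\lambda_{i-1}^++(i-1)E\le\kappa\lambda_i^++2\kappa\Lambda u+(i-1)E\le\kappa\lambda_i^++iE.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
We have $m=O(\log(1/\delta))$, which gives the bounds on $N$ and $\kappa_0$. Lemma~\ref{lem:size} gives the bound on $D$. Only elements of positive marginal are appended, so $T\subseteq V$. Testing whether a level is blocked takes $O(|V|)$ queries, and the exit test can be evaluated as part of the last operation of a batch.

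It remains to prove stability. Fix a moment and a set $O$ with $|O|\le\kappa$. Lemma~\ref{lem:surplus} applies because of Lemma~\ref{lem:size}.

\emph{Case I: there are at least $\kappa$ entries.} Let the $\kappa$-th entry lie in level $i$. Then $T=S_{i-1}\cup B$ for an initial segment $B$ of $B_i$, where $W_{i-1}+|B|=\kappa+w$ and $|B|\le W_{i-1}/2$. By Lemma~\ref{lem:value}, Inequality~\eqref{eq:E} and Lemma~\ref{lem:surplus},
\begin{align*}
h(T)&=\sum_{j<i}h(B_j\mid S_{j-1})+h(B\mid S_{i-1})\ \ge\ \sum_{j<i}b_j\ell_j+|B|\ell_i-w\\
&\ge W_{i-1}(\lambda_{i-1}+\gamma_{i-1})+|B|(\lambda_{i-1}-\gamma_{i-1})-3w\ \ge\ (\kappa+w)\lambda_{i-1}-3w .
\end{align*}
As $h(T)\ge0$, we conclude that $\kappa\lambda_{i-1}^+\le h(T)+3w$. Lemma~\ref{lem:outside} now gives
\[
h(O\mid T)\le h(O\mid S_{i-1})\le\kappa\lambda_{i-1}^++w\le h(T)+4w=h(T)+\delta\kappa .
\]

\emph{Case II: there are fewer than $\kappa$ entries.} Then $T=S_m$ and $w/W_m\ge w/(\kappa+w)\ge\delta/5$. The choice of $m$ gives $\gamma_m\ge2$. Since every $\ell_j$ is at most $1$, Lemma~\ref{lem:surplus} yields
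\[
W_m(\lambda_m+\gamma_m)\le2w+\sum_jb_j\le2W_m .
\]
Hence $\lambda_m\le0$, and Lemma~\ref{lem:outside} gives $h(O\mid T)\le w\le\delta\kappa$.
\end{proof}

\section{Hardness of Attaining \texorpdfstring{$\nicefrac12$}{1/2}}\label{sec:hard}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that, for every integer $C\ge1$ and all sufficiently large $k$, no deterministic $C$-consistent algorithm is a $(\nicefrac12-c\,C^{-5})$-approximation for coverage functions.
\end{theorem}

Fix a deterministic $C$-consistent algorithm. By Observation~\ref{obs:pad}, we assume that it holds exactly $k$ elements from step $k$ on. Since it is deterministic, we may choose each arrival after seeing its solution. Let
\[
M=240C,\qquad\tau=\frac1M,\qquad\beta=\frac1{2(M+3)},\qquad\eta=\frac{\tau^2}{16},\qquad\zeta=\frac{\eta^2}{16}.
\]
Then $\beta\zeta=\Theta(C^{-5})$. Throughout, $k$ is large in terms of $C$.

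\paragraph{The Instance.} There are the following classes, each with $2k$ elements.
\begin{itemize}
\item For each $z\in\{0,\tau,2\tau,\dots,1\}$, a class $L_z$ of elements with position $z$ and weight $1$. Let $L$ be the union of these classes.
\item Classes $P_0$ and $P_1$ of elements with positions $0$ and $1$, respectively, and weight $1+\beta\eta$.
\item A class $Y$ of elements with no position and weight $1+\beta\eta/2$.
\end{itemize}
Write $a_x$ for the weight of $x$ and $z_x$ for its position. Every two elements $x,y$ that have positions share an item of weight $\frac\beta k(z_x-z_y)^4$, which no other element covers. There are $k/\beta$ elements with a position, so the shared items of an element weigh at most $1$ in total. Each element $x$ also covers a private item that brings its total to $a_x$. Thus
\[
f(S)=\sum_{x\in S}a_x-\frac\beta k\sum_{\{x,y\}\subseteq S\setminus Y}(z_x-z_y)^4 .
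\]
All weights are rational, so scaling and duplicating items makes $f$ an unweighted coverage function.

In Phase~1 all of $L$ arrives. By the symmetry $z\mapsto1-z$, we assume that the average position of the solution is then at least $\nicefrac12$. In Phase~2 the class $P=P_0$ arrives, and in Phase~3 the class $Y$ arrives. The adversary interrupts this stream as soon as the following lemma applies. It is the alignment argument of~\cite{D24,D25}.

\begin{lemma}\label{lem:align}
Suppose that at some step the solution $T$ and a set $O$ of $k$ arrived elements satisfy $f(O\mid T)>f(T)+\beta\zeta k$. Then one more arrival makes the ratio at most $\nicefrac12-\beta\zeta/20$.
\end{lemma}
\begin{proof}
Present an element $r$ that covers exactly the items covered by $T$. Every other element has weight at most $2$, so the next solution has value at most $f(T)+2C$. Together, $r$ and $k-1$ elements of $O$ have value at least $2f(T)+\beta\zeta k-2$. Since $f(T)\le2k$, for large $k$ the ratio is at most
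\[
\frac{f(T)+2C}{2f(T)+\beta\zeta k-2}=\frac12-\frac{\beta\zeta k/2-2C-1}{2f(T)+\beta\zeta k-2}\le\frac12-\frac{\beta\zeta k/4}{5k}.\qedhere
\]
\end{proof}

To prove the theorem, it suffices to show that Lemma~\ref{lem:align} applies at some step. Suppose that it never does. Then at every step the solution $T$ satisfies
\begin{equation}\label{eq:stable}
f(O\mid T)\le f(T)+\beta\zeta k\qquad\text{for every set $O$ of $k$ arrived elements.}
\end{equation}
Note that a class that has fully arrived always contains $k$ elements outside $T$.

Consider the steps from the end of Phase~1 to the end of Phase~2. Let $Z$ be the position of a uniformly random element of $T$, with mean $\bar z$ and variance $\sigma^2$.

\begin{lemma}[The solution is concentrated]\label{lem:conc}
At each of these steps, if $\bar z\ge\nicefrac14$ then $\sigma\le2\tau$.
\end{lemma}
\begin{proof}
Let $Z'$ be an independent copy of $Z$, and let $\pi=|T\cap P|/k$. For a set $O\subseteq L_z\setminus T$ of size $k$,
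\[
\frac{f(T)}k=1+\beta\eta\pi-\frac\beta2\,\E(Z-Z')^4,\qquad\frac{f(O\mid T)}k=1-\beta\,\E(Z-z)^4 .
\]
So~\eqref{eq:stable} gives, for every grid point $z$,
\begin{equation}\label{eq:moment}
\tfrac12\E(Z-Z')^4-\E(Z-z)^4\le\eta\pi+\zeta .
\end{equation}
Let $\mu_3$ and $\mu_4$ be the third and fourth central moments of $Z$. Then $\frac12\E(Z-Z')^4=\mu_4+3\sigma^4$. One of the grid points next to $\bar z$ has the form $z=\bar z+s$ with $|s|\le\tau$ and $s\mu_3\ge0$. For this point,
\[
\E(Z-z)^4=\mu_4-4s\mu_3+6s^2\sigma^2+s^4\le\mu_4+6\tau^2\sigma^2+\tau^4 .
\]
The elements of $P$ have position $0$, so Chebyshev's inequality gives $\pi\le\sigma^2/\bar z^2\le16\sigma^2$. Hence $\eta\pi\le\tau^2\sigma^2$. Since $\zeta\le\tau^4$, Inequality~\eqref{eq:moment} implies $3\sigma^4\le7\tau^2\sigma^2+2\tau^4$. This fails if $\sigma>2\tau$.
\end{proof}

\begin{lemma}[The solution moves slowly]\label{lem:slow}
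At the end of Phase~2, $\bar z\ge\nicefrac14$.
\end{lemma}
\begin{proof}
Otherwise, let $t$ be the first step of Phase~2 with $\bar z<\nicefrac14$. Cut the time from the end of Phase~1 to step $t-1$ into at most $5C$ intervals, each of at most $k/(2C)$ steps.

The solutions at the two ends of an interval share at least $k/2$ elements, and both have $\sigma\le2\tau$ by Lemma~\ref{lem:conc}. By the Cauchy--Schwarz inequality, the average position of the shared elements is within $\sqrt2\cdot2\tau\le3\tau$ of the mean of either solution. So $\bar z$ changes by at most $6\tau$ across an interval, and by at most $30C\tau=\nicefrac18$ in total.

Thus $\bar z\ge\nicefrac38$ at step $t-1$. One step changes $\bar z$ by at most $C/k\le\nicefrac18$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\Phi=\frac1k\sum_{x\in T\cap L}z_x^4$. Each element of $P$ shares items of total weight $\beta\Phi$ with $T\cap L$, and none of positive weight with $P$ or $Y$. At the end of Phase~2, Lemma~\ref{lem:slow} gives $\Phi=\E Z^4\ge4^{-4}>\eta$.

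Consider the first step of Phase~3 at which $\Phi\le\eta/2$, or the last step of Phase~3 if there is none. A step changes $\Phi$ by at most $C/k\le\eta/4$. So at this step $\Phi\ge\eta/4$, and therefore $|T\cap L|\ge\eta k/4$.

Let $\nu=\max\{\eta-\Phi,\eta/2\}$. If $\Phi\le\eta/2$, let $O$ consist of $k$ elements of $P\setminus T$. Otherwise all of $Y$ has arrived, and we let $O$ consist of $k$ elements of $Y\setminus T$. In both cases $f(O\mid T)=k(1+\beta\nu)$.

On the other hand, $f(T\cap L)\le|T\cap L|$, and each remaining element of $T$ adds at most $1+\beta\nu$ to $T\cap L$. Hence $f(T)\le k(1+\beta\nu)-\beta\nu|T\cap L|$, and
\[
f(O\mid T)-f(T)\ge\beta\nu|T\cap L|\ge\frac{\beta\eta^2k}8=2\beta\zeta k .
\]
This contradicts~\eqref{eq:stable}. So Lemma~\ref{lem:align} applies at some step, and the ratio of the algorithm is at most $\nicefrac12-\beta\zeta/20=\nicefrac12-\Omega(C^{-5})$.
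\end{proof}

\begin{thebibliography}{99}

\bibitem{A26} V.~Aggarwal. Optimal polynomial-query approximation for consistent submodular maximization with short lookahead. arXiv:2611.11124, 2026.

\bibitem{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.

\bibitem{B26} E.~Balkanski, P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson, and M.~Zadimoghaddam. Consistent submodular maximization with full foresight. arXiv:2611.06223, 2026.

\bibitem{D24} P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, and M.~Zadimoghaddam. Consistent submodular maximization. In \emph{ICML}, 2024.

\bibitem{D25} P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson, and M.~Zadimoghaddam. The cost of consistency: Submodular maximization with constant recourse. In \emph{STOC}, 2025. arXiv:2412.02492.

\bibitem{D26} P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson, and M.~Zadimoghaddam. A general framework for dynamic consistent submodular maximization. arXiv:2606.04946, 2026.

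\bibitem{FZT26} S.~Fu, Q.~Zhang, and D.~Tao. A sharp barrier of consistent submodular maximization: Any improvement over $2-\sqrt2$ entails exponential queries or linear recourse. arXiv:2609.09986, 2026.

\bibitem{GL20} A.~Gupta and R.~Levin. Fully-dynamic submodular cover with bounded recourse. In \emph{FOCS}, 2020.

\bibitem{L20} S.~Lattanzi, S.~Mitrovi\'c, A.~Norouzi-Fard, J.~Tarnawski, and M.~Zadimoghaddam. Fully dynamic algorithm for constrained submodular optimization. In \emph{NeurIPS}, 2020.

\bibitem{NWF78} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions---I. \emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem{OM22} N.~Ohsaka and T.~Matsuoka. Reconfiguration problems on submodular functions. In \emph{WSDM}, 2022.

\end{thebibliography}

\end{document}
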